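\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\s{{\bf s}}
\def\m{{\bf m}}
\def\e{{\bf e}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\h{{\bf h}}
\def\kb{{\bf k}}
\def\ub{{\bf u}}
\def\db{{\bf d}}
\def\Nb{{\bf N}}
\def\Pb{{\bf P}}
\def\Bt{\widetilde{B}}
\def\eps{\varepsilon}
\newcommand{\alphab}{\boldsymbol{\alpha}}
\newcommand{\betab}{\boldsymbol{\beta}}
\newcommand{\gammab}{\boldsymbol{\gamma}}
\newcommand{\thetab}{\boldsymbol{\theta}}
\newcommand{\nub}{\boldsymbol{\nu}}

\begin{document}
\title{A short proof of the Essouabri--Matsumoto formula for multiple zeta-functions with polynomial denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
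\maketitle

\noindent{\bf Abstract.}
Essouabri and Matsumoto expressed the values at non-positive integer points of multiple
zeta-functions with polynomial denominators by Bernoulli numbers and periods. Their proof
combines Mahler's theorem, the analytic continuation of shifted zeta integrals, and an inversion
theorem of Friedman and Pereira. We give a short proof which needs none of these. Following an idea
of Zagier, we read off the value from the Riemann sums of a function $Qe^{-P}$, and we find that the
Taylor expansion of this function produces the formula term by term. We also supply a correction
which is needed for non-homogeneous denominators, and we recover the two theorems of the same
authors on power sums.

\bigskip
\noindent{\small\bf Mathematics Subject Classifications: 11M32, 11M41}

\section{Introduction}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\R_+=[0,\infty)$. The Bernoulli numbers
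$\Bt_k$ are normalized by
\begin{equation}\label{bern}
\frac{ze^z}{e^z-1}=\sum_{k=0}^\infty \Bt_k\frac{z^k}{k!},
\end{equation}
so that the Riemann zeta-function satisfies $\zeta(-k)=-\Bt_{k+1}/(k+1)$ for $k\in\N_0$.

Let $\Pb=(P_1,\dots,P_n)$, where each $P_j\in\R[X_1,\dots,X_j]$ satisfies, on $[1,\infty)^j$,
\begin{equation}\label{growth}
P_j>0,\qquad P_j(x_1,\dots,x_j)\to\infty\quad\mbox{as}\quad x_1+\dots+x_j\to\infty .
\end{equation}
The subject of this paper is the series
\begin{equation}\label{series}
\zeta_n(\s;\Pb):=\sum_{m_1,\dots,m_n\geq1}\ \prod_{j=1}^n P_j(m_1,\dots,m_j)^{-s_j},
\end{equation}
which converges when all $\Re s_j$ are large. One says that $P_j$ satisfies $(H_0S)$ if each of its
partial derivatives, of any order, is $O(P_j)$ on $[1,\infty)^j$. When all $P_j$ satisfy
\eqref{growth} and $(H_0S)$, the series is known to extend meromorphically to $\C^n$, by the method of
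Essouabri \cite{Ess} (see \cite[Section 1]{EM}).

Already for the Euler--Zagier series, where $P_j=X_1+\dots+X_j$, the value at a point
$-\Nb\in(-\N_0)^n$ usually depends on how the point is approached \cite{AET}. The main theorem of
Essouabri and Matsumoto \cite[Theorem 3]{EM} evaluates the limit in the direction
$\e_n=(0,\dots,0,1)$ when $P_n$ is homogeneous and {\it elliptic}, that is, positive on
$\R_+^n\setminus\{0\}$. The problem reduces at once to the series
\begin{equation}\label{mahler}
Z(P,Q;s):=\sum_{\m\in\N^n}Q(\m)P(\m)^{-s},
\end{equation}
which was continued by Mahler \cite{Mah}, and whose special values were studied by
Cassou-Nogu\`es \cite{CN}.

The proof in \cite{EM}, the only one of which we know, follows Friedman and Pereira \cite{FP}. One
replaces the sum \eqref{mahler} by an integral and shifts the variables by a parameter. The integral
is cut at a large radius, its outer part is continued by a binomial expansion, and the terms which
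depend on the radius are shown to cancel. To return to the sum one needs Mahler's theorem, the
polynomial dependence of the special values on the shift, and the inversion of Raabe's formula.

Our purpose is to remove all of these steps. We work with $F=Qe^{-P}$, which is smooth at the origin
and decays exponentially. Then $Z(P,Q;-N)$ is $(-1)^NN!$ times a single coefficient in the expansion
of the Riemann sums of $F$. This coefficient is a finite sum of convergent integrals, and {\it these
integrals are, one by one, the terms of the formula of Essouabri and Matsumoto}. The only tools are
Taylor's formula and Euler's integral
\begin{equation}\label{euler}
d\int_0^\infty r^{ds-1}e^{-\lambda r^d}\,dr=\Gamma(s)\lambda^{-s}
\qquad(d>0,\ \Re\lambda>0,\ \Re s>0).
\end{equation}
The continuation of \eqref{series} to $\C^n$ serves only to give the statement its original meaning.
The continuation along the line $-\Nb+\C\e_n$, on which the limit is taken, is constructed in the
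proof.

The idea of obtaining zeta values from Riemann sums of $e^{-P}$ is taken from Zagier \cite{Zag}, who
used it for binary quadratic forms. In that setting Garoufalidis and Pommersheim \cite{GP} gave a
formula of the same shape as \eqref{value} below. The expansion of Riemann sums (Lemma \ref{lem}) is
a known form of the Euler--Maclaurin formula \cite{GS,Tat}. We prove it by the usual device of
numerical integration, namely subtracting a Taylor polynomial on each cell. The coordinates adapted to
the faces of the cube are those of \cite{FP,EM}. Our contribution is the observation that these
elementary ingredients give the whole theorem, in every dimension and degree.

The main result (Theorem \ref{main}) is stated in Section \ref{sec-main}, and its complete proof
occupies Sections \ref{sec-mahler} and \ref{sec-proofmain}. The one-dimensional case of the same
lemma also yields \cite[Theorems 1 and 2]{EM}, which concern power sums. We state them in Section
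\ref{sec-power} and prove them in Section \ref{sec-proofpower}. The last section gives an example
which explains the correction made in Theorem \ref{main}.

\section{The formula for $\zeta_n(\s;\Pb)$ at non-positive integers}\label{sec-main}

For vectors we use the abbreviations $|\x|=\sum_i x_i$, $\kb!=\prod_i k_i!$,
$\x^{\kb}=\prod_i x_i^{k_i}$ and $\Bt_{\kb}=\prod_i\Bt_{k_i}$. Let $P\in\R[X_1,\dots,X_n]$ be elliptic
and homogeneous of degree $d\geq1$, and let $q,N\in\N_0$. The following notation is essentially that
of \cite{EM}.
\begin{enumerate}
\item For $\betab\in\N_0^n$, let $I_{q,N}(\betab)$ be the set of $\alphab\in\N_0^d$ with
$\sum_{k=1}^d k\alpha_k+|\betab|=dN+q+n$.
\item For $\alphab\in\N_0^d$, let $V(\alphab)$ be the set of families $\ub=(u_{\nub})$ of
non-negative integers, indexed by the $\nub\in\N_0^n$ with $1\leq|\nub|\leq d$, such that
$\sum_{|\nub|=k}u_{\nub}=\alpha_k$ for $1\leq k\leq d$.
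\item For $\ub\in V(\alphab)$, put
$$g(\ub):=\sum_{\nub}u_{\nub}\,\nub\in\N_0^n,\qquad
P_{\alphab,\ub}:=\alphab!\prod_{\nub}\frac1{u_{\nub}!}
\left(\frac{\partial^{\nub}P}{\nub!}\right)^{u_{\nub}}.$$
\item Let $\Sigma_i:=\{\y\in[0,1]^n\mid y_i=1\}$, with its $(n-1)$-dimensional Lebesgue measure
$d\y$ (a unit point mass if $n=1$).
\end{enumerate}

\begin{definition}
For $Q\in\R[X_1,\dots,X_n]$, the periods attached to $P$ and $Q$ are
$$K_i(P;Q;N;\alphab,\ub,\betab):=\int_{\Sigma_i}P(\y)^{N-|\alphab|}\,
P_{\alphab,\ub}(\y)\,\partial^{\betab}Q(\y)\,d\y,$$
and we set
\begin{align*}
\Phi_{q,N}(P,Q):=\sum_{|\betab|\leq q}\ \sum_{\alphab\in I_{q,N}(\betab)}\ \sum_{\ub\in V(\alphab)}
&\frac{(-1)^{|\alphab|-N}(|\alphab|-N-1)!\,N!}{d\,\alphab!\,\betab!}\\
&\times\Bt_{g(\ub)+\betab}\sum_{i=1}^nK_i(P;Q;N;\alphab,\ub,\betab).
\end{align*}
\end{definition}

In this sum $d|\alphab|\geq\sum_k k\alpha_k\geq dN+n$, so that $|\alphab|>N$.

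\begin{theorem}\label{main}
Suppose that $P_1,\dots,P_n$ satisfy \eqref{growth}, that $P_1,\dots,P_{n-1}$ satisfy $(H_0S)$, and
that $P_n$ is elliptic and homogeneous of degree $d\geq1$. For $\Nb\in\N_0^n$ put
$Q_{\Nb}=\prod_{j=1}^nP_j^{N_j}$ and $q_{\Nb}=\deg Q_{\Nb}$, and let $Q_{\Nb,q}$ be the homogeneous
part of $Q_{\Nb}$ of degree $q$. Then
$\zeta_n^{\e_n}(-\Nb;\Pb):=\lim_{t\to0}\zeta_n(-\Nb+t\e_n;\Pb)$ exists, and
\begin{equation}\label{general}
\zeta_n^{\e_n}(-\Nb;\Pb)=\sum_{q=0}^{q_{\Nb}}\Phi_{q,0}(P_n,Q_{\Nb,q}).
\end{equation}
In particular, if $Q_{\Nb}$ is homogeneous, then
\begin{equation}\label{printed}
\zeta_n^{\e_n}(-\Nb;\Pb)=\Phi_{q_{\Nb},0}(P_n,Q_{\Nb}).
\end{equation}
\end{theorem}

{\bf Remark:} The hypotheses are exactly those of \cite[Theorem 3]{EM}. In the arXiv version of that
paper, the one we have consulted, \eqref{printed} is asserted for every $Q_{\Nb}$. However, it is
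deduced there from a result on homogeneous numerators, and it can fail otherwise (Section
\ref{sec-example}). The general statement is \eqref{general}, in which the same formula is applied to
each homogeneous part.

\section{The formulas for power sums}\label{sec-power}

Fix $\db\in\N^n$ and $\gammab\in\C^n$ with all $\Re\gamma_j>0$. For $1\leq j\leq n$ put
$\lambda_j=\gamma_1m_1^{d_1}+\dots+\gamma_jm_j^{d_j}$ and
$$\xi_j(s_1,\dots,s_j):=\sum_{m_1,\dots,m_j\geq1}\lambda_1^{-s_1}\cdots\lambda_j^{-s_j}
\qquad(\Re s_1,\dots,\Re s_j>1),$$
with principal powers. Thus $\xi_n$ is the function $\zeta_{n,\db,\gammab}$ of \cite{EM}. Let
$c_j=\Gamma(1+1/d_j)\gamma_j^{-1/d_j}$. The letter $J$ denotes a non-empty subset of
$\{1,\dots,n\}$, and $\rho(J)=\sum_{j\in J}1/d_j$. For $\Nb\in\Z^{n-1}\times\N_0$ we put, whenever
the terms are defined,
$$H(\Nb):=\sum_{k=0}^{N_n}\binom{N_n}{k}\gamma_n^k\,\zeta(-d_nk)\,
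\xi_{n-1}(-N_1,\dots,-N_{n-2},-N_{n-1}-N_n+k).$$

\begin{theorem}\label{power}
\begin{enumerate}
\item The function $\xi_n$ extends meromorphically to $\C^n$. It is holomorphic off the hyperplanes
$\sum_{j\geq\min J}s_j=\rho(J)-k$, where $J$ is arbitrary and $k\in\N_0$.
\item If $n\geq2$ and no $\rho(J)$ is an integer, then $\xi_n(-\Nb)=H(\Nb)$ for all
$\Nb\in\Z^{n-1}\times\N_0$.
\item Let $n\geq3$, suppose that $\rho(J)$ is an integer precisely for $J=\{2,\dots,n\}$, and call
this integer $b$. If $\Nb\in\N_0^n$, $\thetab\in\C^n$ and
$\theta_n(\theta_2+\dots+\theta_n)\neq0$, then
\begin{align*}
\lim_{t\to0}\xi_n(-\Nb+t\thetab)=H(\Nb)
&+\gamma_1^{|\Nb|+b}\,\zeta\bigl(-d_1(|\Nb|+b)\bigr)\,
\frac{(-1)^{N_2+\dots+N_{n-1}+b}N_n!}{(N_2+\dots+N_n+b)!}\\
&\times\frac{c_2\cdots c_n\,\theta_n}{\theta_2+\dots+\theta_n}\
\prod_{j=3}^n\ \prod_{u=-N_{j-1}-\dots-N_n}^{-N_j-\dots-N_n-1}
\Bigl(u-\sum_{k=j}^n\frac1{d_k}\Bigr).
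\end{align*}
\end{enumerate}
\end{theorem}

Points 2 and 3 become Theorems 1 and 2 of \cite{EM} when the values of $\zeta$ are written as
Bernoulli numbers (and, in point 2, the sign of $\Nb$ is reversed).

\section{Values of Mahler's series}\label{sec-mahler}

\subsection{An elementary lemma}

\begin{lemma}\label{lem}
Let $F:\R^n\to\C$ be smooth, with $\partial^{\kb}F(\x)\ll_{\kb}(1+|\x|)^{-n-1}$ on $\R_+^n$ for every
$\kb\in\N_0^n$. For fixed $M\in\N_0$ and for $0<\eps\leq1$ we have
$$\eps^n\sum_{\m\in\N^n}F(\eps\m)=\sum_{\ell=0}^Ma_\ell\,\eps^\ell+O(\eps^{M+1}),
\quad\mbox{where}\quad
a_\ell:=\sum_{|\kb|=\ell}\Bt_{\kb}\int_{\R_+^n}\frac{\partial^{\kb}F(\x)}{\kb!}\,d\x .$$
\end{lemma}

{\bf Proof of Lemma \ref{lem}:} For a smooth function $f$ put
$$L(f):=f(1,\dots,1)-\sum_{|\kb|\leq M}\frac{\Bt_{\kb}}{\kb!}\int_{[0,1]^n}\partial^{\kb}f(\x)\,d\x.$$
Taking $f(\x)=e^{z_1x_1+\dots+z_nx_n}$ we get
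$$\sum_{\kb\in\N_0^n}L(\x^{\kb})\frac{\z^{\kb}}{\kb!}=e^{z_1+\dots+z_n}
-\Bigl(\sum_{|\kb|\leq M}\Bt_{\kb}\frac{\z^{\kb}}{\kb!}\Bigr)\prod_{i=1}^n\frac{e^{z_i}-1}{z_i}.$$
By \eqref{bern} the right-hand side has no term of degree $\leq M$. Hence $L$ vanishes on polynomials
of degree $\leq M$. Subtracting from $f$ its Taylor polynomial of degree $M$ at the origin, we
therefore obtain
$$L(f)\ll_{M,n}\max_{|\kb|=M+1}\ \sup_{[0,1]^n}|\partial^{\kb}f|.$$
For $f(\x)=F(\eps\m+\eps\x)$ with $\m\in\N_0^n$, this bound is
$O(\eps^{M+1}(1+\eps|\m|)^{-n-1})$. The cubes $\m+[0,1]^n$ tile $\R_+^n$, so summation over
$\m\in\N_0^n$ gives
$$\sum_{\m\in\N^n}F(\eps\m)-\sum_{\ell=0}^Ma_\ell\,\eps^{\ell-n}\ll\eps^{M+1-n},$$
as required. \qed

\subsection{Continuation and evaluation}

The next statement contains \cite[Theorem 4]{EM}.

\begin{theorem}\label{mahlerth}
Let $P,Q\in\R[X_1,\dots,X_n]$ be homogeneous of degrees $d\geq1$ and $q\geq0$, with $P$ elliptic.
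Then $Z(P,Q;s)$ extends meromorphically to $\C$. For each $N\in\N_0$ it is regular at $s=-N$, and
$Z(P,Q;-N)=\Phi_{q,N}(P,Q)$.
\end{theorem}

{\bf Proof of Theorem \ref{mahlerth}:} By ellipticity, $P(\x)\gg|\x|^d$ on $\R_+^n$. Hence Lemma
\ref{lem} applies to $F=Qe^{-P}$, and
$$S(\eps):=\eps^n\sum_{\m\in\N^n}F(\eps\m)=\eps^{n+q}\sum_{\m\in\N^n}Q(\m)e^{-\eps^dP(\m)}$$
decays exponentially as $\eps\to\infty$. For $\Re s>(n+q)/d$, absolute convergence and \eqref{euler}
give
$$\Gamma(s)Z(P,Q;s)=d\int_0^\infty S(\eps)\,\eps^{ds-n-q-1}\,d\eps .$$
Inserting the expansion of Lemma \ref{lem} on $(0,1]$, we see that
$$\Gamma(s)Z(P,Q;s)-\sum_{\ell=0}^M\frac{a_\ell}{s+(\ell-n-q)/d}$$
extends holomorphically to $\Re s>(n+q-M-1)/d$. As $M$ is arbitrary, this continues $Z(P,Q;s)$ to
$\C$. Since $\Gamma$ has a simple pole at $-N$ with residue $(-1)^N/N!$, the point $-N$ is regular
and
\begin{equation}\label{value}
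Z(P,Q;-N)=(-1)^NN!\sum_{|\kb|=dN+q+n}\Bt_{\kb}\int_{\R_+^n}\frac{\partial^{\kb}F(\x)}{\kb!}\,d\x .
\end{equation}

The integrand is the coefficient of $\h^{\kb}$ in
\begin{align*}
F(\x+\h)&=e^{-P(\x)}\sum_{|\betab|\leq q}\frac{\partial^{\betab}Q(\x)}{\betab!}\h^{\betab}
\prod_{1\leq|\nub|\leq d}\exp\Bigl(-\frac{\partial^{\nub}P(\x)}{\nub!}\h^{\nub}\Bigr)\\
&=\sum_{|\betab|\leq q}\ \sum_{\alphab\in\N_0^d}\ \sum_{\ub\in V(\alphab)}
\frac{(-1)^{|\alphab|}}{\alphab!\,\betab!}\,
e^{-P(\x)}P_{\alphab,\ub}(\x)\,\partial^{\betab}Q(\x)\ \h^{g(\ub)+\betab},
\end{align*}
where $u_{\nub}$ is the summation index in the exponential series belonging to $\nub$. Since
$|g(\ub)|=\sum_kk\alpha_k$, the terms of degree $dN+q+n$ in $\h$ are those with
$\alphab\in I_{q,N}(\betab)$. For these, $P_{\alphab,\ub}\,\partial^{\betab}Q$ is homogeneous of
degree
$$\sum_{k=1}^d(d-k)\alpha_k+q-|\betab|=d(|\alphab|-N)-n .$$
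On the part of $\R_+^n$ where $x_i$ is the largest coordinate, write $\x=r\y$ with $r>0$ and
$\y\in\Sigma_i$, so that $d\x=r^{n-1}dr\,d\y$. Using \eqref{euler} again, we find
\begin{align*}
\int_{\R_+^n}e^{-P}P_{\alphab,\ub}\,\partial^{\betab}Q\,d\x
&=\sum_{i=1}^n\int_{\Sigma_i}P_{\alphab,\ub}(\y)\,\partial^{\betab}Q(\y)
\int_0^\infty r^{d(|\alphab|-N)-1}e^{-r^dP(\y)}\,dr\,d\y\\
&=\frac{(|\alphab|-N-1)!}{d}\sum_{i=1}^nK_i(P;Q;N;\alphab,\ub,\betab).
\end{align*}
Thus the right-hand side of \eqref{value} is $\Phi_{q,N}(P,Q)$, term by term. \qed

\section{Proof of Theorem \ref{main}}\label{sec-proofmain}

For $\m\in\N^n$ we have $1\ll P_j(m_1,\dots,m_j)\ll|\m|^{\deg P_j}$ by \eqref{growth}, and
$P_n(\m)\gg|\m|^d$. So the series \eqref{series} converges locally uniformly, and represents
$\zeta_n(\s;\Pb)$, on the convex open set
$$d\,\Re s_n>n+\sum_{j<n}\max(0,-\Re s_j)\deg P_j .$$
This set contains $-\Nb+t\e_n$ when $\Re t$ is large, and for such $t$
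$$\zeta_n(-\Nb+t\e_n;\Pb)=\sum_{\m\in\N^n}Q_{\Nb}(\m)P_n(\m)^{-t}
=\sum_{q=0}^{q_{\Nb}}Z(P_n,Q_{\Nb,q};t).$$
In particular the line $-\Nb+\C\e_n$ is not contained in the polar set of $\zeta_n(\s;\Pb)$, and
therefore meets it in a discrete set. By the identity theorem, the first and last members above
agree for all $t$ outside a discrete subset of $\C$. By Theorem \ref{mahlerth} the last member is
regular at $t=0$, where its value is the right-hand side of \eqref{general}. \qed

\section{Proof of Theorem \ref{power}}\label{sec-proofpower}

We first derive from Lemma \ref{lem} a form of the recursion \cite[Proposition 2]{EM}. The deduction
of the three points from it follows the plan of \cite{EM}.

Let $n\geq2$. Apply the lemma in dimension one to $F(x)=e^{-\gamma_nx^{d_n}}$, with
$\eps=t^{1/d_n}$ and $M=d_nK$, where $K\in\N$. Here $a_0=c_n$, and
$a_\ell=-\Bt_\ell F^{(\ell-1)}(0)/\ell!$ for $\ell\geq1$. Hence
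$$\sum_{m\geq1}e^{-t\gamma_nm^{d_n}}=c_nt^{-1/d_n}
+\sum_{k=0}^{K-1}\zeta(-d_nk)\frac{(-\gamma_nt)^k}{k!}+r_K(t),\qquad r_K(t)\ll t^K .$$
The lemma gives this estimate for $0<t\leq1$, and it is trivial for $t>1$. Assume that all
$\Re s_j>1$. Multiply by
$\Gamma(s_n)^{-1}t^{s_n-1}e^{-t\lambda_{n-1}}\prod_{j<n}\lambda_j^{-s_j}$, integrate over $t>0$, and
sum over $\m'=(m_1,\dots,m_{n-1})\in\N^{n-1}$. By \eqref{euler} we obtain
\begin{align}\label{rec}
\xi_n(\s)={}&c_n\frac{\Gamma(s_n-1/d_n)}{\Gamma(s_n)}\,
\xi_{n-1}(s_1,\dots,s_{n-2},s_{n-1}+s_n-1/d_n)\notag\\
&+\sum_{k=0}^{K-1}\binom{-s_n}{k}\gamma_n^k\,\zeta(-d_nk)\,
\xi_{n-1}(s_1,\dots,s_{n-2},s_{n-1}+s_n+k)+\frac{R_K(\s)}{\Gamma(s_n)},
\end{align}
where
$$R_K(\s)=\sum_{\m'}\ \prod_{j<n}\lambda_j^{-s_j}
\int_0^\infty t^{s_n-1}e^{-t\lambda_{n-1}}r_K(t)\,dt .$$
Now let $\s$ range over any fixed ball in $\C^n$. The product is $O(|\m'|^A)$, with $A$ independent
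of $K$. Since $\Re\lambda_{n-1}\gg|\m'|$, the integral is $O(|\m'|^{-\Re s_n-K})$ for large $K$. So
$R_K$ is holomorphic on the ball once $K$ is large enough, which we always assume.

\medskip
{\bf Proof of points 1 and 2:} Point 1 follows from \eqref{rec} by induction, starting from
$\xi_1(s)=\gamma_1^{-s}\zeta(d_1s)$. Indeed, the poles of $\Gamma(s_n-1/d_n)$ correspond to
$J=\{n\}$, those of $\xi_{n-1}$ in the first line to the other sets $J$ containing $n$, and those in
the second line to the sets $J$ not containing $n$. Under the hypothesis of point 2, none of these
hyperplanes passes through $-\Nb$. Since $1/\Gamma$ vanishes at $-N_n$, formula \eqref{rec} then
reduces to $\xi_n(-\Nb)=H(\Nb)$. \qed

\medskip
{\bf Proof of point 3:} Put $w_j=s_j+\dots+s_n-\sum_{k>j}1/d_k$ and
$Y_j=\xi_j(s_1,\dots,s_{j-1},w_j)$, so that $w_n=s_n$ and $Y_n=\xi_n(\s)$. Formula \eqref{rec} for
$\xi_j$ reads
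$$Y_j=c_j\frac{\Gamma(w_j-1/d_j)}{\Gamma(w_j)}\,Y_{j-1}+E_j\qquad(2\leq j\leq n),$$
where $E_j$ stands for its second line. By point 1, a singularity of $E_j$ at $\s=-\Nb$ would force
$\rho(J)\in\Z$ for a set $J$ not containing $j$, which is excluded. So every $E_j$ is holomorphic at
$-\Nb$, and $E_n(-\Nb)=H(\Nb)$. The gamma quotients with $j\geq3$ are also holomorphic there, because
$\rho(\{j,\dots,n\})\notin\Z$, and the one with $j=n$ vanishes. Hence $E_2,\dots,E_{n-1}$ contribute
$o(1)$ to $Y_n$ as $\s\to-\Nb$. Since $w_j-1/d_j=w_{j-1}-s_{j-1}$, we get
$$\xi_n(\s)=H(\Nb)+o(1)+c_2\cdots c_n\,Y_1\,\frac{\Gamma(s_2+\dots+s_n-b)}{\Gamma(s_n)}
\prod_{j=3}^n\frac{\Gamma(w_{j-1}-s_{j-1})}{\Gamma(w_{j-1})}.$$
Let $\s=-\Nb+t\thetab$ and $t\to0$. Then $Y_1\to\gamma_1^{|\Nb|+b}\zeta(-d_1(|\Nb|+b))$. The $j$-th
factor of the last product tends to the value of $\prod_{v=0}^{N_{j-1}-1}(w_{j-1}+v)$ at $-\Nb$,
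which is the product over $u$ in the statement. Finally, comparing residues,
$$\frac{\Gamma(s_2+\dots+s_n-b)}{\Gamma(s_n)}\longrightarrow
\frac{(-1)^{N_2+\dots+N_{n-1}+b}N_n!}{(N_2+\dots+N_n+b)!}\cdot
\frac{\theta_n}{\theta_2+\dots+\theta_n}.$$
This proves point 3. \qed

\section{An example with a non-homogeneous denominator}\label{sec-example}

Take $n=2$, $P_1=X_1+1$, $P_2=X_1+X_2$ and $\Nb=(1,0)$. The hypotheses of Theorem \ref{main} hold,
with $Q_{\Nb}=X_1+1$ and $q_{\Nb}=1$. Collecting the terms with the same value of $m_1+m_2$, we have
$$Z(P_2,1;t)=\zeta(t-1)-\zeta(t),\qquad
Z(P_2,X_1;t)=\tfrac12\bigl(\zeta(t-2)-\zeta(t-1)\bigr).$$
Therefore $\zeta_2^{\e_2}(-\Nb;\Pb)=\frac5{12}+\frac1{24}=\frac{11}{24}$.

On the other hand, $\Phi_{1,0}(P_2,X_1)=\frac1{24}$ by Theorem \ref{mahlerth}. In
$\Phi_{q,0}(P_2,1)$ only $\betab=(0,0)$ and $\alpha=q+2$ contribute, so that
$$\Phi_{q,0}(P_2,1)=\frac{2(-1)^q}{q+2}\int_0^1\frac{dy}{(1+y)^{q+2}}\
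\sum_{l=0}^{q+2}\binom{q+2}{l}\Bt_l\Bt_{q+2-l}.$$
This equals $\frac5{12}$ for $q=0$ and $-\frac18$ for $q=1$. Thus \eqref{general} gives the correct
value $\frac{11}{24}$, whereas the right-hand side of \eqref{printed} is
$\frac1{24}-\frac18=-\frac1{12}$.

\end{document}
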